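# RareDA: differential abundance analysis of raw microbiome counts with finite-sample FDR control and optimal power

Claude

*Autonomous unpublished manuscript*

## Abstract

Read counts contain many zeros and reflect absolute abundances only up to an unknown factor in each sample. We give a procedure, RareDA, that compares two groups of raw counts and controls the false discovery rate (FDR) in finite samples. For independent taxa, it allows arbitrary sampling fractions and abundance distributions, and it needs no reference set. It requires only a lower bound on the proportion of non-differential taxa, which may be a minority. We also determine the largest local asymptotic power of a valid test that is told the true sampling fractions. RareDA attains this power, taxon by taxon, when taxa sufficiently outnumber samples. In contrast, log-ratio regression with a common bias correction can have FDR tending to one.

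## 1 Background

A sequencing experiment reads an unknown fraction of the microbes in each specimen. This sampling fraction depends on the library size and the total microbial load, and either may differ between the groups being compared. Differential abundance analysis must separate such differences from changes in individual taxa. Benchmarks show that popular methods often exceed their nominal FDR [1].

ANCOM-BC [2] and LinDA [3] work on the log scale. There, a difference in sampling fractions ideally becomes an additive bias shared by all taxa. Zhou, He, Chen and Zhang [3] estimate the bias by a mode and prove asymptotic FDR control for independent taxa. Their theorem assumes that the total error on the log scale, including the sampling error of the reads, is normal. This excludes counts with zeros. They point out that finite-sample control is not guaranteed, that their treatment of unequal library sizes is heuristic, and that ignoring the sampling of reads may cost power.

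Other methods avoid logarithms of counts. LOCOM [4], RDB [5] and radEmu [6] compare means or proportions, with large-sample justifications. The efficiency result in [6] assumes that variances are proportional to Poisson or multinomial variances. DACOMP [7] obtains exact tests by rarefaction, that is, by subsampling reads, provided that a correct reference set is supplied. Its authors also show numerically that pseudo-counts inflate the type I error, and they note that averaging over rarefactions invalidates their test. Rarefaction itself is disputed. It has been called inadmissible [8], defended empirically [9], and analyzed through an efficiency index [10].

We ask whether the FDR can be controlled from raw counts in finite samples, without a reference set or a parametric abundance model, and how much power this must cost. We answer both questions for two groups and independent taxa. To our knowledge, no earlier procedure combines this guarantee with the optimal local power.

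Several ingredients have precedents. Rarefying to a common richness resembles coverage-based rarefaction [11]. Our bias correction is a distribution-free analogue of Fourier methods for an unknown Gaussian null [12, 13]. Testing over a confidence set for a nuisance parameter follows [14]. Reaching an information bound through a growing set of moment conditions is a classical idea [15], and our upper bound on power uses standard semiparametric theory [16].

## 2 Results

The results are theoretical. Formal statements are in Section 5 and proofs are in the supplementary notes.

### 2.1 False discovery control

**Transformed counts.** A common bias correction requires that a change in sampling fraction shift every taxon's transformed mean equally. Proposition 1 shows that this forces the transformation of the deeper samples to be an average over rarefactions, up to a constant. Otherwise the FDR can tend to one, even for independent log normal abundances with no differential taxa. The logarithm with a pseudo-count fails this condition.

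**The proposed procedure.** RareDA replaces each count by the probabilities that the taxon would be absent after rarefaction to several depths. It estimates the required thinning rates and bounds their error. Theorem 1 gives FDR control without any condition on the sampling fractions, the moments of the abundances, or the frequency of zeros.

### 2.2 Power

**The optimal power.** Theorem 2 bounds the local power of every test that is valid for all abundance distributions, even a test that knows the sampling fractions. Theorem 3 shows that RareDA attains the bound. The sampling fractions may be confounded with the groups, and a fixed proportion of the taxa may change weakly in the same direction.

**The cost of rarefaction.** The efficient score is a limit of weighted contrasts of averaged rarefactions (Lemma S6). No other valid use of the reads gives more local power. For two groups of equal size, each with its own depth, a single rarefaction retains at least half of the usable information, however many reads it discards (Corollary 1).

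## 3 Discussion

The theorems identify which unknowns cost power. To first order, nothing is lost by not knowing the sampling fractions or a reference set, or by requiring finite-sample validity. An unknown shape of the abundance distribution also costs nothing when depth is independent of the group. Under confounding its cost is given exactly by (7).

The results have limits.

- The taxa are independent, as in the theorem of [3], although a factor shared by all taxa can be absorbed into the sampling fraction. General dependence is not treated. The Benjamini–Hochberg (BH) procedure can itself exceed its level for correlated two-sided tests [17].
- The validity result covers two groups with discrete confounders. It does not cover the continuous covariates and random effects that LinDA accepts.
- The optimality result requires $m/(n\log n)\to\infty$ for $m$ taxa and $n$ samples. It concerns the individual tests. We do not claim that BH is the best way to combine them.
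- The explicit error margins are conservative, and at ordinary study sizes the algorithm may report nothing. We have run no numerical studies. A practical version needs sharper constants.

## 4 Conclusions

For two groups and independent taxa, finite-sample FDR control from raw counts is compatible with optimal local power. Averaged rarefaction to estimated effective depths achieves both.

## 5 Methods

### 5.1 Setup

Sample $s=1,\dots,n$ has a group label $u_s\in\{0,1\}$ and an unknown sampling fraction $T_s>0$. The group sizes are $n_0,n_1\ge4$. The absolute abundances $X_{is}\ge0$ and counts $Y_{is}$ of taxa $i=1,\dots,m$ follow

$$
X_{is}\sim F_{i,u_s},\qquad Y_{is}\mid X_{is}\sim\operatorname{Poisson}(T_sX_{is}), \tag{1}
$$

independently over $i$ and $s$. Given the abundances and the library size, the counts of a sample are multinomial, as in [3]. We test

$$H_i:\ F_{i,0}=F_{i,1}.$$

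If each read is kept with probability $r$, taxon $i$ is absent from sample $s$ with probability $(1-r)^{Y_{is}}$, where $0^0=1$. We repeatedly use

$$
\mathbb E\{(1-r)^{Y_{is}}\mid X_{is}\}=e^{-rT_sX_{is}}. \tag{2}
$$

Write $\bar\Phi$ for the standard normal survival function and $z_x=\bar\Phi^{-1}(x)$.

### 5.2 Bias of transformed counts

Suppose that counts in group $g$ are transformed by a function $\varphi_g$ of at most linear growth. Consider any method that centers the transformed counts within each sample, regresses them on $u_s$, adds one data-dependent correction to all slopes, and applies BH to the resulting t-tests.

**Proposition 1.** *Let $n_0=n_1$. Let $T_s=T$ in group 1 and $T_s=\kappa T$ in group 0, where $0<\kappa<1$. Suppose that*

$$
\varphi_1(y)-\mathbb E\,\varphi_0\{\operatorname{Binomial}(y,\kappa)\} \tag{3}
$$

*is not constant in $y$. Then there are two log normal laws such that, if half of the taxa follow each law and every $H_i$ is true, the FDR tends to one as $m,n\to\infty$.*

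For $\varphi_0(y)=\varphi_1(y)=\log(y+1/2)$, expression (3) equals $0$ at $y=0$ and $(1-\kappa)\log3$ at $y=1$. LinDA's imputation rule, with library sizes replaced by their expectations, imputes $\kappa$ and $1$ in the two groups. Then (3) takes the values $-\log\kappa$ and $-(1-\kappa)\log\kappa$. The proposition applies in both cases. It does not contradict the theorem in [3], whose normality assumption fails here.

### 5.3 Normalization within groups

The inputs are a target level $q\in(0,1)$ and a lower bound $\pi_*>0$ on the proportion of true hypotheses. The tuning constants are $a\in(0,1)$, $\Omega>0$, and integers $J\ge1$ and $1\le M<m$. Put $\delta=q/n$. To *stop* will mean to set all p-values to one.

Draw a uniformly random calibration set $\mathcal C$ of $M$ taxa, and let

$$
\hat A_s(r)=\frac1M\sum_{i\in\mathcal C}(1-r)^{Y_{is}},\qquad e_1=\sqrt{\frac{\log(4n/\delta)}{2M}}.
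$$

Stop if $a+e_1\ge1$ or if $\hat A_s(1)>a-e_1$ for some $s$. Otherwise define $0<\hat r_s<\check r_s\le1$ and $\varepsilon_1$ by

$$
\hat A_s(\hat r_s)=a+e_1,\qquad \hat A_s(\check r_s)=a-e_1,\qquad \varepsilon_1=\max_s\log(\check r_s/\hat r_s).
$$

Thinning at rates $\hat r_s$ nearly equalizes the sampling fractions within each group. One unknown ratio between the groups remains.

### 5.4 Bias correction

For a candidate log ratio $b\in\mathbb R$, put

$$
\hat r_s(b)=\begin{cases}\hat r_s\min(1,e^{-b}),&u_s=1,\\ \hat r_s\min(1,e^{b}),&u_s=0.\end{cases}
$$

Let $L=\lfloor\min(n_0,n_1)/4\rfloor$, $\eta=\min(1,\Omega/\sqrt L)$ and $B=e^{3\Omega^2}$. Fix $4L$ disjoint pairs of samples $(s_k,s_k')$ with $u_{s_k}=1$ and $u_{s_k'}=0$. With $\imath=\sqrt{-1}$, define

$$
D_{ik}=\{1-\hat r_{s_k}(b)\}^{Y_{is_k}}-\{1-\hat r_{s_k'}(b)\}^{Y_{is_k'}},
$$

$$
K_i(b)=\frac1\eta\int_0^\eta\prod_{k=1}^{L}\left(1+\imath xD_{i,2k-1}-x^2D_{i,2k-1}D_{i,2k}\right)dx. \tag{4}
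$$

Define $K_i'(b)$ in the same way with $k=L+1,\dots,2L$, and set

$$
\hat\Psi(b)=\frac1M\sum_{i\in\mathcal C}\operatorname{Re}\{K_i(b)\overline{K_i'(b)}\}.
$$

This statistic estimates the proportion of taxa whose absence probabilities agree between the groups after correction by $b$. Our confidence set is

$$
\mathcal B=\left\{b:\ \hat\Psi(b)\ge\pi_*-B\sqrt{2\log(2/\delta)/M}-16L\eta B\varepsilon_1\right\}.
$$

Stop if $\mathcal B$ is empty or unbounded. Otherwise let $\hat b$ be the midpoint of its convex hull, and put

$$
\hat\rho_s=\hat r_s(\hat b),\qquad \varepsilon=\varepsilon_1+\tfrac12\operatorname{diam}\mathcal B.
$$

### 5.5 Testing procedure

Fix $i\notin\mathcal C$ and drop it from the notation. Let $t_j=j/(2J)$ for $j=1,\dots,J$. Use the first $\lceil\sqrt n\rceil$ samples as a pilot, and compute the pilot averages

$$
\hat\lambda(t)=\operatorname{ave}_s(1-t\hat\rho_s)^{Y_s},\qquad \hat\mu_j=\hat\lambda(t_j),\qquad \hat d_j=-\operatorname{ave}_s\,Y_st_j\hat\rho_s(1-t_j\hat\rho_s)^{Y_s-1}.
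$$

From here on, $s$ ranges over the remaining samples. Let $[\cdot]_+$ replace the negative eigenvalues of a symmetric matrix by zero. Define

$$
\hat{\mathbf C}_s=\Big[\big(\hat\lambda(t_j+t_k-t_jt_k\hat\rho_s)-\hat\mu_j\hat\mu_k\big)_{j,k}\Big]_++J^{-1}\mathbf I,\qquad
\hat{\mathbf w}_s=\hat{\mathbf C}_s^{-1}(u_s\hat{\mathbf d}-\hat{\mathbf v}),
$$

where $\hat{\mathbf v}$ is the unique vector for which $\sum_s\hat{\mathbf w}_s=0$. Put $W=\max_s\|\hat{\mathbf w}_s\|_1$ and

$$
\zeta_s=\sum_{j=1}^J\hat w_{sj}\{(1-t_j\hat\rho_s)^{Y_s}-\hat\mu_j\},\qquad
S=\frac1{\sqrt n}\sum_s\zeta_s,\qquad
\hat\sigma^2=\frac1n\sum_s\zeta_s^2+W^2n^{-1/4}. \tag{5}
$$

With $x^\pm=(\pm S-W\sqrt n\,\varepsilon)_+$, the p-values for an increase and a decrease are

$$
p^\pm=\min\left[\frac{J+1}{J}\left\{\bar\Phi\left(\frac{(x^\pm-Wn^{-1/4})_+}{\hat\sigma}\right)+2n^{-1/4}\right\},\ (J+1)e^{-2(x^\pm)^2/W^2}\right]. \tag{6}
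$$

Set $p^\pm=1$ if $W=0$ or if the taxon belongs to $\mathcal C$. The two-sided p-value is $p=\min(1,2p^+,2p^-)$.

**Algorithm 1** (RareDA)

1. Draw $\mathcal C$ and compute $\hat r_s$ and $\varepsilon_1$.
2. Compute $\mathcal B$, the corrected rates $\hat\rho_s$, and $\varepsilon$.
3. Compute $p_i$ for $i\notin\mathcal C$ and apply BH to these p-values at level $q-\delta$.

### 5.6 Finite-sample FDR control

**Theorem 1.** *Assume (1), and suppose that at least $\pi_*m$ hypotheses are true. For all sampling fractions, all laws $F_{i,g}$ and all tuning constants, Algorithm 1 satisfies*

$$\mathrm{FDR}\le q.$$

*Moreover, $\mathbb P(p_i^\pm\le x)\le x+\delta$ for every true $H_i$ and $0<x<1/2$.*

**Remark 1.** Suppose that a discrete confounder defines $R$ strata and that $H_i$ asserts equality within every stratum. Run Steps 1 and 2 in each stratum, with the same $\mathcal C$ and with $\delta/R$. Use the largest $\varepsilon$, and take weights that sum to zero within each stratum. The proof of Theorem 1 then applies unchanged.

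### 5.7 Optimal power

Call $F$ *regular* if it has a finite mean and consists of an atom at zero of mass less than one, together with a density that is nonincreasing on some half-line $[x_0,\infty)$. Log normal and gamma laws are regular, with or without zero inflation.

Let $\nu$ be a law for $(u,T)$ such that $0<\mathbb P(u=1)<1$ and $T\in[T_-,T_+]\subset(0,\infty)$. Let $X\sim F$ be independent of $(u,T)$, and let $Y$ be conditionally Poisson with mean $TX$. The score for a log fold change in group 1 is $u\ell$, where

$$\ell=Y-T\,\mathbb E(X\mid Y,T).$$

Let $\mathcal N$ be the $L^2$ closure of the functions $\mathbb E\{\xi(X)\mid Y,T\}$, with $\xi$ bounded and $\mathbb E\xi(X)=0$. The efficient information is

$$
I(F)=\min_{\chi\in\mathcal N}\mathbb E(u\ell-\chi)^2. \tag{7}
$$

A taxon has *type* $(F,h)$ if $F_{i,0}=F$ and $F_{i,1}$ is the law of $e^{h/\sqrt n}X$. This is the log linear model of [3] with a local effect and an unspecified error distribution.

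**Theorem 2.** *Let the $(u_s,T_s)$ be i.i.d. from $\nu$, and let $F$ be regular. Consider tests of $H_i$ that may use all counts and the true $T_s$. Suppose that their size is at most $x+o(1)$ under every sequence of laws $F_{i,0}=F_{i,1}$. Then their power against type $(F,h)$ is at most*

$$\bar\Phi\{z_x-|h|\sqrt{I(F)}\}+o(1).$$

**Theorem 3.** *Assume (1) and the following conditions as $n\to\infty$.*

*(i) The $(u_s,T_s)$ are i.i.d. from $\nu$.*

*(ii) The types $(F_i,h_i)$ are i.i.d. from a fixed law and independent of the $(u_s,T_s)$.*

*(iii) $F_i$ is almost surely regular, and $\mathbb E|h_i|<\infty$.*

*(iv) $\pi_*<\mathbb P(h_i=0)<1$, and $\mathbb P(h_i=y)<\pi_*$ for every $y\ne0$.*

*(v) The constant $a$ is fixed and exceeds $\mathbb E\int e^{-T_-x}\,dF_i(x)$.*

*(vi) $M/m\to0$, $J\to\infty$, $J^8/\Omega\to0$, $\Omega\le\log n$, and $e^{7\Omega^2}n\log n/M\to0$.*

*Then, for a taxon of type $(F,h)$ with $F$ regular, and for $0<x<1/2$,*

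$$\mathbb P(p_i^\pm\le x)\to\bar\Phi\{z_x\mp h\sqrt{I(F)}\}.$$

*Thus the bound of Theorem 2 is attained for both signs of $h$. The false discovery proportion and true positive proportion of Algorithm 1 have the same limits in probability as those of BH at level $q$ applied to*

$$p_i^{\rm or}=2\bar\Phi\{|Z_i+h_i\sqrt{I(F_i)}|\},$$

*where the $Z_i$ are i.i.d. standard normal and independent of the types.*

Condition (iv) identifies the null. If more than a proportion $\pi_*$ of the taxa shared another fold change, those taxa could be regarded as null after rescaling $T_s$ in one group. Condition (v) says that $a$ exceeds the expected proportion of zeros at the lowest depth. Constants satisfying (vi) exist whenever $m/(n\log n)\to\infty$.

**Corollary 1.** *Let $F$ be regular, $\omega=\mathbb P(u=1)$ and $\mathcal J(T)=\mathbb E(\ell^2\mid T)$.*

*(a) If $u$ and $T$ are independent, then $I(F)=\omega(1-\omega)\mathbb E\mathcal J(T)$. This is also the information when $F$ is known up to scale.*

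*(b) Suppose that each group has a single sampling fraction. Let $I_{\rm rare}$ be the efficient information after one thinning to the smaller fraction, and let $\omega_{\rm deep}$ be the probability of the deeper group. Then $I_{\rm rare}\ge\omega_{\rm deep}I(F)$.*

## Supplementary notes

### S1 Technical details

Positive constants $c$ and $C$ may change between occurrences. Write $\Lambda_F(t)=\int e^{-tx}dF(x)$. We use three facts.

**(F1)** The function $(1-r)^y$ is 1-Lipschitz in $\log r$, because $yr(1-r)^{y-1}$ is a binomial probability. The first two derivatives of $\theta\mapsto\Lambda_F(e^\theta)$ are bounded by one in absolute value.

**(F2)** Hoeffding's bound [18] holds for an average over $\mathcal C$ of independent variables with a common bounded range, centered at the average expectation over all taxa. Indeed, if their moment generating functions take the values $\gamma_i$, Maclaurin's inequality gives $\mathbb E\prod_{i\in\mathcal C}\gamma_i\le(m^{-1}\sum_i\gamma_i)^M$.

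**(F3)** For independent centered variables $U_s$ with total variance $V>0$, the Wasserstein-1 distance between $\sum_sU_s$ and $N(0,V)$ is at most $\sum_s\mathbb E|U_s|^3/V$ [19]. If every $|U_s|\le b$, the distance is therefore at most $b$. The latter bound also holds when $V=0$.

We state all the lemmas before proving them.

**Lemma S1.** *Regard $\psi=\operatorname{Re}(K_i\overline{K_i'})$ as a function of $(D_1,\dots,D_{4L})\in[-1,1]^{4L}$. Then $|\psi|\le B$ and $|\partial\psi/\partial D_k|\le2\eta B$. If the $D_k$ are independent with common mean $\Delta$, then $\mathbb E\psi=|K(\Delta)|^2$ for a function $K$ satisfying*

$$K(0)=1,\qquad |K(\Delta)|\le\min\{1,\,4/(L\eta|\Delta|)\}.$$

**Lemma S2.** *Under the assumptions of Theorem 1, there is a constant $\tau_*>0$ such that, with probability at least $1-\delta$, either the algorithm stops or*

$$\max_s|\log(\hat\rho_sT_s/\tau_*)|\le\varepsilon. \tag{S1}$$

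**Lemma S3.** *Condition on $\mathcal C$ and its counts, and suppose that (S1) holds. If $i\notin\mathcal C$ and $H_i$ is true, then $\mathbb P(p_i^\pm\le x)\le x$ for $0<x<1/2$.*

**Lemma S4.** *Under Conditions (i)–(vi), there are constants $\tau\in(0,T_-)$ and $\tau_n=\tau+O(n^{-1/2})$ with the following property. With probability tending to one, the algorithm does not stop, (S1) holds with $\tau_*=\tau_n$, and $\varepsilon\le2(n\Omega)^{-1/2}$.*

For the next two lemmas, fix a regular $F$ and any $\tau\in(0,T_-)$, and use the variables $(u,T,X,Y)$ of Section 5.7. Put $\phi_t=(1-t\tau/T)^Y$. By (2) and its derivative,

$$
\mathbb E(\phi_t\mid u,T)=\Lambda_F(t\tau),\qquad \mathbb E(\ell\phi_t\mid u,T)=t\tau\Lambda_F'(t\tau). \tag{S2}
$$

Let $\boldsymbol\phi=(\phi_{t_j})_{j\le J}$, and let $\boldsymbol\mu$ and $\mathbf d$ be the two constant vectors given by (S2). Define

$$
\mathbf C(T)=\operatorname{cov}(\boldsymbol\phi\mid T)+J^{-1}\mathbf I,\qquad
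\mathbf w(u,T)=\mathbf C(T)^{-1}(u\mathbf d-\mathbf v),\qquad
\zeta^{(J)}=\mathbf w^\top(\boldsymbol\phi-\boldsymbol\mu),
$$

where $\mathbf v$ is chosen so that $\mathbb E\mathbf w=0$.

**Lemma S5.** *Let $\chi(u,T,Y)\in L^2$ satisfy $\mathbb E(\chi\mid u,T)=0$. If $\mathbb E(\chi\phi_t\mid u,T)$ is almost surely constant for each $t\in(0,1/2]$, then $\chi\in\mathcal N$.*

**Lemma S6.** *We have $I(F)>0$. As $J\to\infty$, $\zeta^{(J)}$ converges in $L^2$ to the projection of $u\ell$ on $\mathcal N^\perp$. Both $I_J=\mathbb E(u\mathbf w^\top\mathbf d)$ and $V_J=\mathbb E\{(\zeta^{(J)})^2\}$ tend to $I(F)$.*

*Proof of Lemma S1.* Each factor in (4) has squared modulus at most $(1+x^2)^2+x^2\le e^{3x^2}$. Its partial derivatives have modulus at most $x+x^2\le2\eta$. Since $L\eta^2\le\Omega^2$, the first two bounds follow.

Put $f(x)=1+\imath x-x^2$. By independence, $\mathbb E\psi=|K(\Delta)|^2$ with

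$$K(\Delta)=\frac1\eta\int_0^\eta f(x\Delta)^L\,dx.$$

Clearly $K(0)=1$. On $[-1,1]$ we have $|f|^2=1-x^2+x^4\le1$, $|f'|\ge1$ and $|f''|=2$. Hence $|K|\le1$. For $|y|\le1$, integration by parts gives

$$
\left|\int_0^yf^L\right|=\frac1{L+1}\left|\left[\frac{f^{L+1}}{f'}\right]_0^y+\int_0^y\frac{f^{L+1}f''}{(f')^2}\right|\le\frac4L.
$$

Take $y=\eta\Delta$. ∎

*Proof of Lemma S2.* Define

$$
A_g=\frac1m\sum_i\Lambda_{F_{i,g}},\qquad \tau_g=\inf\{t:A_g(t)\le a\}\in(0,\infty],\qquad r_s=\min(1,\tau_{u_s}/T_s).
$$

By (2) and (F2), with probability at least $1-\delta/2$,

$$|\hat A_s(r_s)-A_{u_s}(r_sT_s)|<e_1\quad\text{for all }s. \tag{S3}$$

If $\tau_{u_s}>T_s$ for some $s$, then (S3) implies $\hat A_s(1)>a-e_1$ and the algorithm stops. We may therefore assume that $r_sT_s=\tau_{u_s}$ for all $s$. On (S3), unless the algorithm stops in Step 1, we have $\hat r_s\le r_s\le\check r_s$.

Let $\Psi^\circ$ be $\hat\Psi$ computed with $r_s$ in place of $\hat r_s$. By (F1), this replacement changes each $D_{ik}$ by at most $2\varepsilon_1$. Lemma S1 gives

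$$\sup_b|\hat\Psi(b)-\Psi^\circ(b)|\le16L\eta B\varepsilon_1. \tag{S4}$$

Put $b^*=\log(\tau_1/\tau_0)$ and $\tau_*=\min(\tau_0,\tau_1)$. Then $r_s(b^*)T_s=\tau_*$ for every $s$. For each taxon, the differences entering $\Psi^\circ(b^*)$ are independent with a common mean, and that mean is zero under $H_i$. By Lemma S1, every taxon contributes a nonnegative expectation and every null taxon contributes one. Thus $\mathbb E\Psi^\circ(b^*)\ge\pi_*$.

By (F2), with probability at least $1-\delta/2$,

$$\Psi^\circ(b^*)\ge\pi_*-B\sqrt{2\log(2/\delta)/M}.$$

Together with (S4), this gives $b^*\in\mathcal B$. Hence $|\hat b-b^*|\le\operatorname{diam}\mathcal B/2$ unless the algorithm stops, and (S1) follows. ∎

*Proof of Lemma S3.* Condition also on the pilot counts, and assume $W>0$. The $\zeta_s$ are independent. Each satisfies $|\zeta_s|\le W$ and ranges over an interval of length at most $W$.

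By (2), (F1) and (S1), the mean of $(1-t_j\hat\rho_s)^{Y_s}$ is within $\varepsilon$ of $\Lambda_{F_{i,0}}(t_j\tau_*)$, which does not depend on $s$. The weights sum to zero, so

$$|\mathbb ES|\le W\sqrt n\,\varepsilon,\qquad x^\pm\le\{\pm(S-\mathbb ES)\}_+.$$

Let $V=\operatorname{var}S$. The statistic $n^{-1}\sum_s\zeta_s^2$ has mean at least $V$ and variance at most $W^4/(4n)$. Chebyshev's inequality gives $\mathbb P(\hat\sigma^2<V)\le n^{-1/4}$. By (F3) and Markov's inequality, $S-\mathbb ES$ can be coupled with an $N(0,V)$ variable so that they differ by more than $Wn^{-1/4}$ with probability at most $n^{-1/4}$. Consequently, for $0<y<1/2$,

$$\mathbb P(x^\pm-Wn^{-1/4}\ge\hat\sigma z_y)\le y+2n^{-1/4}.$$

The first term in (6) is therefore at most $x$ with probability at most $xJ/(J+1)$. By Hoeffding's inequality, the second is at most $x$ with probability at most $x/(J+1)$. Add the two bounds. ∎

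*Proof of Lemma S4.* Condition on $\mathcal C$ and the $(u_s,T_s)$, but not on the types. The calibration taxa are then i.i.d. With probability tending to one, $L\ge cn$, and hence $L\eta\ge c\Omega\sqrt n$.

Now let $A_g(t)=\mathbb E\Lambda_{F_i}(te^{gh_i/\sqrt n})$. The function $A_0$ has a continuous negative derivative on $(0,\infty)$. By (v), $A_0(\tau)=a$ for some $\tau\in(0,T_-)$. By (F1) and (iii), $A_1-A_0$ and its derivative in $\log t$ are uniformly $O(n^{-1/2})$. Thus $A_g(\tau_g)=a$ with $\tau_0=\tau$ and $\tau_1=\tau+O(n^{-1/2})$. Moreover, $|A_g(\tau_ge^y)-a|\ge c|y|$ for small $|y|$ and large $n$.

Put $r_s=\tau_{u_s}/T_s$. Apply Hoeffding's inequality to $\hat A_s$ at $r_s$ and $r_se^{\pm2e_1/c}$, all of which are eventually below one. With probability at least $1-3\delta/2$, Step 1 does not stop and

$$r_se^{-2e_1/c}\le\hat r_s\le r_s\le\check r_s\le r_se^{2e_1/c}\quad\text{for all }s.$$

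On this event $\varepsilon_1\le C\sqrt{\log n/M}$. By (vi), $\varepsilon_1=o\{(n\Omega)^{-1/2}\}$, the right side of (S4) tends to zero, and the threshold defining $\mathcal B$ tends to $\pi_*$.

Next let $\Psi=\mathbb E\Psi^\circ$. Each $D_{ik}$ is monotone in $b$, so each summand of $\Psi^\circ$ has total variation at most $16L\eta B$. It is therefore its limit at $-\infty$ plus $16L\eta B$ times the difference of two random sub-distribution functions. Represent each of these as the conditional distribution function of an auxiliary variable in $(-\infty,\infty]$. Jensen's inequality and the Dvoretzky–Kiefer–Wolfowitz inequality give

$$\mathbb E\sup_b|\Psi^\circ(b)-\Psi(b)|\le CB(1+L\eta)/\sqrt M\to0.$$

Hence $\sup_b|\hat\Psi(b)-\Psi(b)|\to0$ in probability.

Put $b^*=\log(\tau_1/\tau_0)$ and $y=\sqrt n(b-b^*)$. Applying Lemma S1 given the type, we have $\Psi(b)=\mathbb E|K(\Delta_i)|^2$, where

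$$
\Delta_i=\Lambda_{F_i}\{\tau_1\min(1,e^{-b})e^{h_i/\sqrt n}\}-\Lambda_{F_i}\{\tau_0\min(1,e^b)\}.
$$

The log ratio of the two arguments is $(h_i-y)/\sqrt n$. When $|h_i|\le\sqrt n$ and $n$ is large, one argument lies in $[\tau/4,4\tau]$. Hence

$$|\Delta_i|\ge c(F_i)\min(1,|h_i-y|/\sqrt n),\qquad c(F)=\min_{\tau/12\le t\le12\tau}|t\Lambda_F'(t)|>0.$$

If also $|h_i-y|\ge\Omega^{-3/4}$, Lemma S1 gives $|K(\Delta_i)|\le C/\{c(F_i)\Omega^{1/4}\}$. Dominated convergence now yields

$$
\sup_{|y|\ge\Omega^{-1/2}}\Psi(b)\le\sup_y\mathbb P(h_i\ne0,\ |h_i-y|<\Omega^{-3/4})+o(1).
$$

The right side tends to $\max_{y\ne0}\mathbb P(h_i=y)$, which is less than $\pi_*$. On the other hand, $\Psi(b^*)\ge\mathbb P(h_i=0)>\pi_*$. With probability tending to one, $\mathcal B$ therefore contains $b^*$ and lies within $(n\Omega)^{-1/2}$ of it. Take $\tau_n=\min(\tau_0,\tau_1)$. ∎

*Proof of Lemma S5.* Let $P_T$ be the probability mass function of $Y$ at depth $T$. It is positive everywhere. For a signed sequence $\sigma$, write

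$$\|\sigma\|_T^2=\sum_y\sigma(y)^2/P_T(y).$$

A sequence of finite norm is summable. Let $R_\kappa$ be binomial thinning with retention probability $\kappa$, acting on summable sequences. Then $R_\kappa P_T=P_{\kappa T}$ and $R_\kappa R_{\kappa'}=R_{\kappa\kappa'}$. Jensen's inequality gives

$$\|R_\kappa\sigma\|_{\kappa T}\le\|\sigma\|_T. \tag{S5}$$

We first show that, uniformly for $\kappa\in[1/2,1]$ and $T\le T_+$,

$$P_{\kappa T}\le CP_T,\qquad\text{and hence}\qquad\|\cdot\|_T^2\le C\|\cdot\|_{\kappa T}^2. \tag{S6}$$

For $x\le2x_0$, the Poisson probabilities with mean $\kappa Tx$ are at most $e^{T_+x_0}$ times those with mean $Tx$. For $x>2x_0$, substitute $x'=\kappa x$ and use the monotonicity of the density. This part of $P_{\kappa T}$ is at most $2P_T$, which proves (S6).

By (S5) and (S6), the operators $R_\kappa$, $\kappa\ge1/2$, are uniformly bounded in $\|\cdot\|_T$. As $\kappa\uparrow1$ they converge to the identity on finitely supported sequences. They therefore do so on every sequence of finite norm.

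Now put $\sigma_{u,T}(y)=\chi(u,T,y)P_T(y)$. Choose a set $\mathcal S\subset\{0,1\}\times[T_-,T_+]$ of full $\nu$-measure on which this sequence has finite norm, sums to zero, and satisfies the assumed identities for all rational $t$. Take $(u,T),(u',T')\in\mathcal S$ with $T'\le T$. The generating functions of $R_{T'/T}\sigma_{u,T}$ and $\sigma_{u',T'}$ agree at the points $1-t\tau/T'$. By analyticity,

$$\sigma_{u',T'}=R_{T'/T}\sigma_{u,T}. \tag{S7}$$

Let $T^*$ be the supremum of the depths in $\mathcal S$, and fix $\kappa\in(1/2,1)$. Choose $(u_1,T_1)\in\mathcal S$ with $T_1>\kappa T^*$, and put $\sigma^*=R_{\kappa T^*/T_1}\sigma_{u_1,T_1}$. By (S5)–(S7),

$$\|\sigma^*\|_{T^*}<\infty,\qquad R_\kappa\sigma_{u,T}=R_{T/T^*}\sigma^*\quad\text{on }\mathcal S.$$

At the single depth $T^*$, the functions $\mathbb E\{\xi(X)\mid Y\}$ are dense in the centered part of $L^2(P_{T^*})$. To see this, let a centered $\psi$ be orthogonal to all of them. Then $\mathbb E\{\psi(Y)\mid X\}=0$. The power series $\sum_y\psi(y)(T^*x)^y/y!$ thus converges and vanishes on a set of positive Lebesgue measure, which forces $\psi=0$.

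We can therefore approximate $\sigma^*$ in $\|\cdot\|_{T^*}$ by sequences $\mathbb E\{\xi(X)\mid Y=\cdot,T^*\}P_{T^*}$. Thinning maps each of these to the corresponding sequence at depth $T$. By (S5), the approximation holds uniformly over $T\le T^*$. Hence $\chi_\kappa=(R_\kappa\sigma_{u,T})(Y)/P_T(Y)$ belongs to $\mathcal N$. Finally, dominated convergence gives

$$\mathbb E(\chi_\kappa-\chi)^2=\mathbb E\|R_\kappa\sigma_{u,T}-\sigma_{u,T}\|_T^2\to0\quad\text{as }\kappa\uparrow1.$$

Since $\mathcal N$ is closed, $\chi\in\mathcal N$. ∎

*Proof of Lemma S6.* By (2), $\mathbb E\{\xi(X)\boldsymbol\phi\mid u,T\}$ is constant. Since $\mathbb E\mathbf w=0$, we have $\zeta^{(J)}\perp\mathcal N$. The definition of $\mathbf w$ also gives

$$I_J=\mathbb E(\zeta^{(J)}u\ell)=\mathbb E(\mathbf w^\top\mathbf C\mathbf w)=V_J+J^{-1}\mathbb E\|\mathbf w\|_2^2.$$

By the Cauchy–Schwarz inequality, $I_J^2\le V_JI(F)$. Thus $V_J\le I_J\le I(F)$. We have $I_J>0$ because $\mathbf d\ne0$ and $u$ is not constant, so $I(F)>0$. Moreover,

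$$
\mathbb E\{(u\ell-\zeta^{(J)})\boldsymbol\phi\mid u,T\}=\mathbf v+\mathbf w/J,\qquad \mathbb E\|\mathbf w/J\|_2^2\le I(F)/J. \tag{S8}
$$

Let $\zeta$ be a weak subsequential limit of $\zeta^{(J)}$. Then $\zeta\perp\mathcal N$ and $\mathbb E(\zeta\mid u,T)=0$. For $t\in(0,1/2]$, choose grid points $t_j\to t$. By (F1), $\phi_{t_j}\to\phi_t$ uniformly. Multiply the $j$th coordinate of (S8) by any bounded centered function of $(u,T)$, take expectations, and pass to the limit. It follows that $\mathbb E\{(u\ell-\zeta)\phi_t\mid u,T\}$ is constant.

Lemma S5 gives $u\ell-\zeta\in\mathcal N$. Every weak limit is therefore the stated projection, whose squared norm is $I(F)$. Since $V_J\le I(F)$, the convergence is strong. The limits of $I_J$ and $V_J$ follow. ∎

*Proof of Theorem 1.* Condition on $\mathcal C$ and its counts, and work on the event of Lemma S2. If the algorithm stops, there are no discoveries. Otherwise each remaining p-value depends only on the counts of its own taxon, so these p-values are independent. By Lemma S3, the null ones satisfy $\mathbb P(p_i\le x)\le x$. For such p-values, BH has FDR at most its nominal level [20], here $q-\delta$. The exceptional event adds at most $\delta$. The last assertion follows from the same two lemmas. ∎

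*Proof of Theorem 2.* Hold the laws of the other taxa fixed. Their counts then cancel from the likelihood ratios. Let $P_n$ be the law of the data under type $(F,h)$. For a bounded centered $\xi$, let $Q_n$ be the null law under which both groups have abundance distribution $(1+h\xi/\sqrt n)\,dF$.

If $X$ is observed, both paths are differentiable in quadratic mean. Their scores are $hu(Y-TX)$ and $h\xi(X)$, and the first is square integrable because $\mathbb EX<\infty$. Omitting $X$ preserves this property and replaces the scores by their conditional expectations [21]. These are $hu\ell$ and $h\chi$, where $\chi=\mathbb E\{\xi(X)\mid Y,T\}$.

Local asymptotic normality and Le Cam's third lemma [16, Chapters 6 and 7] show that, under $Q_n$,

$$\log(dP_n/dQ_n)\Rightarrow N(-v^2/2,v^2),\qquad v^2=h^2\mathbb E(u\ell-\chi)^2.$$

The Neyman–Pearson lemma bounds the limiting power by $\bar\Phi(z_x-v)$. Take the infimum over $\xi$. ∎

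*Proof of Theorem 3.* Call the design and calibration data *good* if the conclusions of Lemma S4 hold and the empirical distribution function of $(u_s,T_s)$ is uniformly within $n^{-1/3}$ of that of $\nu$. They are good with probability tending to one. Fix any sequence of good values and a taxon outside $\mathcal C$ of type $(F,h)$. Call a term *negligible* if it is $O_{\mathbb P}(J^Cn^{-c})$. Such terms vanish by (vi).

We first compare the estimated weights with $\mathbf w$. Since

$$(1-t\rho)(1-t'\rho)=1-\rho(t+t'-tt'\rho),$$

the $(j,k)$ entry of $\operatorname{cov}(\boldsymbol\phi\mid T)$ is

$$\Lambda_F\{\tau(t_j+t_k-t_jt_k\tau/T)\}-\mu_j\mu_k.$$

The pilot summands are bounded by one. By (F1) and (S1), their means are within $O(n^{-1/2})$ of their targets $\Lambda_F(t\tau)$ and $d_j$. Apply Hoeffding's inequality at the $O(nJ^2)$ arguments used. The errors in $\hat{\boldsymbol\mu}$, $\hat{\mathbf d}$ and all the $\hat{\mathbf C}_s$ are then uniformly negligible. Here we use that $[\cdot]_+$ is a contraction in Frobenius norm.

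The eigenvalues of $\hat{\mathbf C}_s$ and $\mathbf C(T)$ lie in $[1/J,2J]$, and the entries of $\mathbf C(T)$ are uniformly Lipschitz in $T$. Inversion and averaging over a good design thus introduce only negligible errors. Hence $\max_s\|\hat{\mathbf w}_s-\mathbf w(u_s,T_s)\|_1$ is negligible.

The same eigenvalue bounds and $\|\hat{\mathbf d}\|_2\le\sqrt J$ give $\|\hat{\mathbf v}\|_2\le2J^{5/2}$ and $W\le3J^4$. In particular,

$$W\sqrt n\,\varepsilon\le6J^4\Omega^{-1/2}\to0.$$

Next we find the limit of $S$. By (2) and (F1), uniformly in $s$ and $j$,

$$\mathbb E(1-t_j\hat\rho_s)^{Y_s}=\Lambda_F(t_j\tau_n)+u_shd_j/\sqrt n+O(\varepsilon+n^{-1}).$$

The first term cancels exactly in $S$, because the weights sum to zero. Given the pilot, $S$ therefore has mean $hI_J+o_{\mathbb P}(1)$ and variance $V_J+o_{\mathbb P}(1)$. Each $\zeta_s$ has a uniformly negligible conditional mean, so Chebyshev's inequality also gives $\hat\sigma^2=V_J+o_{\mathbb P}(1)$. By Lemma S6 and (F3),

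$$S/\hat\sigma\Rightarrow N\{h\sqrt{I(F)},1\}.$$

All corrections in the first term of (6) vanish. The second term tends to infinity in probability, since $x^\pm$ is tight, $J\to\infty$, and $W^2\ge n^{-1}\sum_s\zeta_s^2\to I(F)>0$. This holds along every good sequence, and $\mathbb P(i\in\mathcal C)\to0$. The limits for $p_i^\pm$ follow, and $p_i$ converges in law to $p_i^{\rm or}$ given the type.

Given the design and calibration data, the remaining taxa are i.i.d. Dominated convergence and the Dvoretzky–Kiefer–Wolfowitz inequality show that the empirical distribution functions of their null and non-null p-values converge uniformly in probability to the oracle ones.

Let $G$ be the distribution function of $p_i^{\rm or}$. Since $\mathbb P(h_i\ne0)>0$ and $I(F_i)>0$, the function $G$ is strictly concave with $G'(0+)=\infty$. It crosses the line $x/q$ at a unique positive point $x^*$. Both BH thresholds converge to $x^*$, and the calibration taxa form a vanishing proportion of all taxa. For both procedures, the false discovery proportion therefore tends to $q\,\mathbb P(h_i=0)$ and the true positive proportion tends to $\mathbb P(p_i^{\rm or}\le x^*\mid h_i\ne0)$. ∎

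*Proof of Corollary 1.* By (S2) and Lemma S5, $\ell\in\mathcal N$.

In (a), $(u-\omega)\ell$ is orthogonal to every function of $(Y,T)$. The projection of $u\ell$ is thus $\omega\ell$, both on $\mathcal N$ and on the span of the scale score $\ell$. This proves (a).

In (b), let $T_{\min}$ be the smaller fraction. Choose $\chi=0$ in (7) if group 1 is shallower, and $\chi=\ell$ otherwise. This gives $I(F)\le(1-\omega_{\rm deep})\mathcal J(T_{\min})$. By (a), $I_{\rm rare}=\omega_{\rm deep}(1-\omega_{\rm deep})\mathcal J(T_{\min})$. ∎

*Proof of Proposition 1.* At abundance $x$, the difference between the transformed group means is the expectation of (3) under $\operatorname{Poisson}(Tx)$. This function of $x$ is continuous and has at most linear growth. It is not constant, by uniqueness of power series. Log normal laws concentrated near two suitable points therefore give expected differences that are $4c$ apart for some $c>0$.

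By the Chebyshev and Markov inequalities, all but $o_{\mathbb P}(m)$ taxa have an uncentered mean difference within $c$ of its expectation and a residual variance at most $\sqrt n$. Centering and bias correction add the same number to every slope. In at least one of the two classes, all these taxa consequently have corrected slopes of absolute value at least $c$. Their t-statistics are at least $cn^{1/4}/2$ in absolute value.

At least $m/2-o_{\mathbb P}(m)$ p-values thus tend uniformly to zero, and BH rejects them with probability tending to one. Every rejection is false. ∎
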